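\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{ourclaim}{Claim}

\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\newcommand{\sep}{\texttt{\#}}
\newcommand{\sen}{\texttt{\$}}
\renewcommand{\theenumi}{\Roman{enumi}}

\begin{document}
\sloppy

\title{Inclusion of terminal-free pattern languages\\ over an arbitrary alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pattern is a string of terminal symbols and variables,
and its language consists of all strings obtained
by substituting non-empty strings for the variables.
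This paper is concerned with the inclusion problem for terminal-free patterns,
which are made of variables alone.
The problem is known to be undecidable over a two-symbol alphabet,
and it has remained open for every larger alphabet.
It is shown here to be undecidable over all of them,
and the exact point at which it becomes undecidable is determined.
Over an alphabet of $s \geqslant 2$ symbols,
the inclusion $L(\alpha) \subseteq L(\beta)$ is decidable if $\alpha$ has at most $s$ variables,
whereas for $\alpha$ with $s+1$ variables
it is $\Pi^0_1$-complete, even for one fixed pattern $\beta$.
The proof simulates a choice between several patterns
by a single string that can be parsed in several ways.
The same construction answers another open question:
equivalence of non-erasing patterns with regular constraints is undecidable.
\end{abstract}

\section{Introduction}

Pattern languages were introduced by Angluin~\cite{Angluin} in 1980.
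A pattern, such as $xaxy$, describes all strings
obtained by replacing each variable with a non-empty string,
the same at all its occurrences.
Angluin showed that two patterns define the same language
only if they coincide up to a renaming of variables,
and left open whether one can decide the inclusion of two pattern languages.
Inclusion was proved undecidable by Jiang et al.~\cite{JSSY}
for alphabets of unbounded size.
Freydenberger and Reidenbach~\cite{FR}
and Bremer and Freydenberger~\cite{BF}
then extended this result to every fixed alphabet with at least two symbols.

All these proofs use terminal symbols to lay out an encoded computation,
and the situation is different for \emph{terminal-free} patterns.
If variables may be replaced with the empty string,
then their inclusion problem is decidable~\cite{JSSY}.
Under Angluin's original, non-erasing definition,
Saarela~\cite{Saarela} proved it undecidable over a two-symbol alphabet.
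This result does not carry over to larger alphabets,
because an inclusion that holds over two symbols may fail over three.
Nowotka and Wiedenh\"oft~\cite{NWlength}
name the case of three or more symbols
as one of the two main open problems on pattern languages.
They established undecidability for two extensions of the model,
in which the variables are subject to regular constraints~\cite{NWregular}
or to length constraints~\cite{NWlength}.
For patterns without constraints,
the recent account by Jansen et al.~\cite{Jansen}
records only the two-symbol case.

This paper proves that the problem is undecidable
over every finite alphabet with $s \geqslant 2$ symbols.
The containing pattern can be fixed,
and the contained pattern needs only $s+1$ variables,
which is the least possible number.

The method has a parallel in the work of Vishnikin and Okhotin~\cite{VO}
on categorial grammars that assign a single category to each symbol.
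Like patterns, these grammars have no means of listing alternatives,
and Vishnikin and Okhotin recover a choice between $k$ alternatives
from the ambiguity of parsing.
They first re-encode the alternatives,
so that no invariant tells them apart.
Then they join them into a chain that has a parse for each of them,
and finally enclose the chain between sentinels,
which keep it from interacting with its surroundings.
Three similar steps are carried out below for patterns,
although no theorem on categorial grammars is needed.

Several devices are taken from the earlier work on patterns.
Listing the possible errors in a computation
as alternatives within one pattern goes back to Jiang et al.~\cite{JSSY}.
Bremer and Freydenberger~\cite{BF} select an alternative
by sliding a window between two complementary variables,
and match the remaining alternatives against dummy strings;
the chain used below is a variant of their mechanism.
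Terminal symbols were replaced with variables by Saarela~\cite{Saarela}
and by Nowotka and Wiedenh\"oft~\cite{NWlength}.
The latter also make the inclusion trivial
whenever two such variables receive the same symbol,
but they rely on length constraints to keep each of them to a single symbol.
What makes the constraints unnecessary here
is a simulation of choice that keeps working
under \emph{every} non-erasing homomorphism.
Any wrong interpretation of the symbols
can then be treated as just one more alternative.

After the definitions in Section~\ref{section_definitions},
the simulation of choice is developed in Section~\ref{section_choice},
first for two alternatives, then for any finite number of them,
and finally with the alternatives that test the symbols.
In Section~\ref{section_encoding},
it is applied to the computations of a counter machine,
which yields the main theorem.
Two further results are derived there.
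For patterns with terminal symbols,
inclusion is undecidable when the contained pattern has only one occurrence of a variable.
For non-erasing patterns with regular constraints,
equivalence is undecidable,
which answers a question of Nowotka and Wiedenh\"oft~\cite{NWlength}.

\section{Definitions}\label{section_definitions}

An alphabet $\Sigma=\{a_1, \ldots, a_s\}$, with $s \geqslant 2$, is fixed throughout the paper,
and its first two symbols are also denoted by $a=a_1$ and $b=a_2$.
Besides these \emph{terminal symbols},
there is an infinite supply of \emph{variables}.

\begin{definition}[Angluin~\cite{Angluin}]
A \emph{pattern} is a non-empty string of terminal symbols and variables.
It is \emph{terminal-free} if it consists of variables only.
A \emph{substitution} is a homomorphism $\sigma$
that leaves the terminal symbols unchanged
and maps every variable to a string in $\Sigma^+$.
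The language of a pattern $\alpha$ is
$L(\alpha)=\set{\sigma(\alpha)}{\sigma \text{ is a substitution}}$,
and its elements are called \emph{instances} of $\alpha$.
\end{definition}

Membership in $L(\alpha)$ is decidable by trying all partitions of the given string.
Hence, the inclusion problem belongs to $\Pi^0_1$,
the class of complements of recursively enumerable sets.
Even for terminal-free patterns, its answer depends on the alphabet.

\begin{example}
Let $\alpha=x_1 x_2 x_3 x_4 x_5 x_6$ and $\beta=xyyz$.
Every string of length 4 over two symbols has a non-empty square as a substring,
and so $L(\alpha) \subseteq L(\beta)$ for $s=2$.
For $s \geqslant 3$, the string $a_1 a_2 a_3 a_1 a_2 a_3$
is in $L(\alpha)$, but not in $L(\beta)$.
\end{example}

\subsection{Substrings and homomorphisms}

A string $w$ is said to \emph{contain} a pattern $\gamma$
if some substring of $w$ is an instance of $\gamma$.
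It \emph{avoids} a set of patterns if it contains none of them.

From now on, a \emph{homomorphism}
is a non-erasing homomorphism $h \colon \Sigma^* \to \Sigma^*$.
It is a \emph{permutation} if it maps $\Sigma$ bijectively onto $\Sigma$.
For a pattern $\gamma$, the pattern $h(\gamma)$ is obtained
by applying $h$ to its terminal symbols and keeping its variables.

\begin{definition}
Let $z_1, \ldots, z_s$ be variables reserved for representing the terminal symbols.
For a pattern $\gamma$ without these variables,
$\widehat{\gamma}$ is the terminal-free pattern
obtained by replacing each $a_i$ with $z_i$.
\end{definition}

Choosing the values of $z_1, \ldots, z_s$ amounts to choosing a homomorphism, and therefore
\begin{equation}\label{eq_hat}
	L(\widehat{\gamma}) = \bigcup_h L(h(\gamma)),
\end{equation}
where the union is over all homomorphisms.

\subsection{The case of few variables}

The following observation is standard.

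\begin{proposition}\label{prop_closure}
Let $\beta$ be a terminal-free pattern.
If $w \in L(\beta)$, then $h(w) \in L(\beta)$ for every homomorphism $h$.
Consequently, the inclusion $L(\alpha) \subseteq L(\beta)$ is decidable
for terminal-free patterns $\alpha$ and $\beta$, where $\alpha$ has at most $s$ variables.
\end{proposition}
\begin{proof}
If $w=\sigma(\beta)$, then $h(w)$ is obtained by substituting $h(\sigma(x))$ for each variable $x$.
Next, let $w_0$ be obtained from $\alpha$
by replacing its variables with pairwise distinct symbols.
Every instance of $\alpha$ is a homomorphic image of $w_0$,
and so the inclusion holds if and only if $w_0 \in L(\beta)$.
\end{proof}

\section{Simulation of choice in a terminal-free pattern}\label{section_choice}

Given patterns $\gamma_1, \ldots, \gamma_k$,
one would like to have a single pattern
that checks whether a string contains at least one of them.
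Since variables cannot be erased,
the alternatives that are not chosen still have to be matched against something.
It would be convenient to match all of them against the same dummy string,
but they need not have a common instance:
one may begin with $a$, and another with $b$.

This obstacle is removed by re-encoding each $\gamma_j$ as $\delta_j = f_j \gamma_j g_j$,
where $f_j$ and $g_j$ are new variables.
Any string that has instances of all $\gamma_j$ strictly inside it
is then a common instance of all $\delta_j$.
With such a string at hand, two alternatives are combined as follows.

\begin{example}\label{example_two}
Let $D$ be a common instance of $\delta_1$ and $\delta_2$, let $W$ be a string,
and let $\sep$ be a separator that occurs below only where it is shown.
Let $p$ and $q$ be variables, and consider the equations
\begin{equation*}
	p \sep q = D \sep D \sep D,
	\qquad
	p \sep \delta_1 \sep \delta_2 \sep q = D \sep D \sep W \sep D \sep D.
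\end{equation*}
The first equation has two solutions,
and they lead to two ways of parsing the right-hand side of the second equation.
\begin{equation*}
	\underbrace{D \sep D}_{p} \sep \underbrace{W}_{\delta_1} \sep
	\underbrace{D}_{\delta_2} \sep \underbrace{D}_{q}
	\qquad\qquad
	\underbrace{D}_{p} \sep \underbrace{D}_{\delta_1} \sep
	\underbrace{W}_{\delta_2} \sep \underbrace{D \sep D}_{q}
\end{equation*}
If $\delta_1$ and $\delta_2$ share no variables with each other, and do not use $p$ or $q$,
then the system is solvable if and only if $W \in L(\delta_1) \cup L(\delta_2)$.
\end{example}

In the general construction, this chain is lengthened to $k$ alternatives,
the two equations are joined into one by means of sentinels,
and all terminal symbols are replaced with variables.
The two parts of the next lemma are deliberately unequal.
The intended parses have to exist under every homomorphism,
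whereas unintended parses need to be excluded
only for the identity homomorphism.

\begin{lemma}\label{lemma_choice}
Let $\gamma_1, \ldots, \gamma_k$, with $k \geqslant 1$, be patterns,
and let $N \geqslant 2$ be such that none of them has $b^N$ as a substring.
Then there exist a terminal-free pattern $\beta$ and strings $u_0, v \in \Sigma^+$
with the following properties.
\begin{enumerate}
\item\label{choice_complete}
	For every homomorphism $h$,
	if a string $w$ contains $h(\gamma_j)$ for some $j$,
	then $h(u_0) \, w \, h(v) \in L(\beta)$.
\item\label{choice_sound}
	If a string $w$ has no substring $b^N$ and $u_0 w v \in L(\beta)$,
	then $w$ contains $\gamma_j$ for some $j$.
\end{enumerate}
\end{lemma}

The construction is given together with the proof of the first part,
and the second part is verified afterwards.

\begin{proof}[Proof of Part~\ref{choice_complete}]
Rename the variables, so that the patterns $\gamma_j$ have pairwise disjoint sets of variables
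and do not use $z_1, \ldots, z_s$.
Let $m$, $p$, $q$, $f_1, g_1, \ldots, f_k, g_k$ be new variables,
and let $\delta_j=f_j \gamma_j g_j$.
Denote by $d_j$ the instance of $\gamma_j$ in which all variables are replaced with $a$.
The dummy string, the separator and the sentinel are the following strings over $\Sigma$.
\begin{equation*}
	D = a d_1 a d_2 \ldots a d_k a,
	\qquad
	\sep = a b^N a,
	\qquad
	\sen = a b^{N+1} a
\end{equation*}
Note that $D$ has no substring $b^N$.
The desired pattern and strings are
\begin{align*}
	\beta &= m \, m \, z_1 \ldots z_s \, m \, \widehat{\lambda} \, m \, \widehat{\mu},
	\quad \text{where } \lambda = p \sep q
	\text{ and } \mu = p \sep \delta_1 \sep \delta_2 \sep \ldots \sep \delta_k \sep q,
	\\
	u_0 &= \sen \, \sen \, a_1 \ldots a_s \, \sen \, (D \sep)^k D \, \sen \, (D \sep)^k a,
	\\
	v &= a (\sep D)^k.
\end{align*}
For each $j \in \{1, \ldots, k\}$,
let $p_j = (D \sep)^{k-j} D$ and $q_j = D (\sep D)^{j-1}$.
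These strings satisfy the following two identities, the second one for every string $W$.
\begin{align}
	\label{eq_first}
	(D \sep)^k D &= p_j \sep q_j
	\\
	\label{eq_second}
	(D \sep)^k \, W \, (\sep D)^k &= p_j \sep \; (D \sep)^{j-1} \, W \, (\sep D)^{k-j} \; \sep q_j
\end{align}

Now let $w$ contain $h(\gamma_j)$.
Define a substitution $\sigma$ by
$\sigma(m)=h(\sen)$, $\sigma(p)=h(p_j)$, $\sigma(q)=h(q_j)$
and $\sigma(z_i)=h(a_i)$ for all $i$,
and extend it to the remaining variables as follows.
\begin{itemize}
\item
	For each $i \neq j$, the variables of $\gamma_i$ are mapped to $h(a)$,
	so that $\sigma(\widehat{\gamma_i})=h(d_i)$.
	Since $d_i$ occurs in $D$ with a non-empty string on either side,
	the values of $f_i$ and $g_i$ can be chosen to obtain $\sigma(\widehat{\delta_i})=h(D)$.
\item
	The variables of $\gamma_j$ are given the values
	that turn $h(\gamma_j)$ into a substring of $w$.
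	Then the values of $f_j$ and $g_j$ can be chosen
	to obtain $\sigma(\widehat{\delta_j})=h(a) \, w \, h(a)$.
\end{itemize}
By \eqref{eq_first}, $\sigma(\widehat{\lambda})=h((D \sep)^k D)$.
By the homomorphic image of \eqref{eq_second}, in which the middle string is arbitrary,
$\sigma(\widehat{\mu})=h((D \sep)^k a) \, w \, h(a (\sep D)^k)$.
Hence, $\sigma(\beta)=h(u_0) \, w \, h(v)$.
\end{proof}

\begin{proof}[Proof of Part~\ref{choice_sound} of Lemma~\ref{lemma_choice}]
Let $w$ have no substring $b^N$, and let $\sigma(\beta)=u_0 w v$.
This string is of the form
\begin{equation*}
	U = \sen \, \sen \, \underbrace{a_1 \ldots a_s}_{w_1} \, \sen \,
	\underbrace{(D \sep)^k D}_{w_2} \, \sen \,
	\underbrace{(D \sep)^k \, awa \, (\sep D)^k}_{w_3}.
\end{equation*}
Each of the strings $\sen$, $\sep$, $D$ and $awa$ begins and ends with $a$,
and none of $w_1$, $D$ and $awa$ has a substring $b^N$.
Therefore, $\sen$ and $\sep$ occur in $U$ only where they are shown.
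In particular, there are exactly four occurrences of $\sen$.

The first thing to check is that the sentinels are recognized correctly.

\begin{ourclaim}\label{claim_sentinels}
$\sigma(m)=\sen$, $\sigma(z_i)=a_i$ for all $i$,
$\sigma(\lambda)=w_2$ and $\sigma(\mu)=w_3$.
\end{ourclaim}
\begin{proof}
The string $\sigma(m)\sigma(m)$ is a prefix of $U$,
and $U$ begins with $a b^{N+1} aa$.
Suppose that $\sigma(m)$ is shorter than $\sen$.
Then $\sigma(m)=ab^i$, with $0 \leqslant i \leqslant N+1$.
Its second copy begins with $a$, which forces $i=N+1$.
But then $U$ begins with $ab^{N+1}ab$, a contradiction.

Thus, $\sigma(m)$ begins with $\sen$.
The four occurrences of $m$ in $\beta$ then produce
four distinct occurrences of $\sen$ in $U$, that is, all of them, in the same order.
The second one is preceded by exactly $|\sigma(m)|$ symbols,
and hence $\sigma(m)=\sen$.
Comparing the substrings delimited by the sentinels gives
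$\sigma(z_1 \ldots z_s)=w_1$, $\sigma(\widehat{\lambda})=w_2$ and $\sigma(\widehat{\mu})=w_3$.
Since $|w_1|=s$ and the value of each variable is non-empty,
$\sigma(z_i)=a_i$ for all $i$.
Then $\sigma(\widehat{\lambda})=\sigma(\lambda)$ and $\sigma(\widehat{\mu})=\sigma(\mu)$.
\end{proof}

It remains to see that the chain has no parses besides the $k$ intended ones.

\begin{ourclaim}\label{claim_chain}
$\sigma(\delta_j)=awa$ for some $j$.
\end{ourclaim}
\begin{proof}
By Claim~\ref{claim_sentinels}, $\sigma(p) \sep \sigma(q)=(D \sep)^k D$.
The separator on the left-hand side is one of the $k$ separators on the right-hand side,
and so $\sigma(p)=p_j$ and $\sigma(q)=q_j$ for some $j$.
Cancelling the prefix $p_j \sep$ and the suffix $\sep q_j$
in the equality $\sigma(\mu)=w_3$, according to \eqref{eq_second}, leaves
\begin{equation*}
	\sigma(\delta_1) \sep \ldots \sep \sigma(\delta_k)
	=
	(D \sep)^{j-1} \, awa \, (\sep D)^{k-j}.
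\end{equation*}
The right-hand side has exactly $k-1$ occurrences of $\sep$,
and these must be the $k-1$ occurrences shown on the left-hand side.
Therefore, $\sigma(\delta_j)=awa$.
\end{proof}

Since $\sigma(f_j)$ and $\sigma(g_j)$ are non-empty,
$\sigma(\gamma_j)$ is a substring of $w$.
\end{proof}

The strings $u_0$ and $v$ are to become parts of another terminal-free pattern,
and by \eqref{eq_hat}, that pattern will also produce their images under all homomorphisms.
Permutations are harmless, because they only rename the symbols.
Under any other homomorphism, the variables $z_i$ no longer stand for the $s$ symbols of the alphabet,
and an encoding written in these variables loses its meaning.
The next lemma disposes of such homomorphisms
by adding alternatives that detect them.

\begin{lemma}\label{lemma_tests}
For every finite set of patterns $E$,
there exist a terminal-free pattern $\beta$ and strings $u, v \in \Sigma^+$,
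such that the following holds for every string $t \in \Sigma^*$.
\begin{enumerate}
\item\label{tests_complete}
	If $t$ contains a pattern from $E$, then $utv \in L(\beta)$.
\item\label{tests_sound}
	If $t$ avoids $E$ and has no substring $bbb$, then $utv \notin L(\beta)$.
\item\label{tests_degenerate}
	If a homomorphism $h$ is not a permutation, then $h(u) \, t \, h(v) \in L(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_i=a b^{i+3} a$, for $0 \leqslant i \leqslant s$.
The following string exhibits every symbol between two markers of its own.
\begin{equation*}
	S = c_1 a_1 c_1 \; c_2 a_2 c_2 \; \ldots \; c_s a_s c_s
\end{equation*}
Let $x$, $y$ and $y'$ be variables not used in $E$,
and let $F$ consist of the patterns
\begin{align*}
	& c_i \, y y' \, c_i && (1 \leqslant i \leqslant s), \\
	& c_i \, a_j \, c_i && (1 \leqslant i,j \leqslant s, \; i \neq j), \\
	& c_0 \, x \, \gamma && (\gamma \in E).
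\end{align*}
Choose $N \geqslant s+4$, so that no pattern in $F$ has a substring $b^N$.
Let $\beta$, $u_0$ and $v$ be given for $F$ and $N$ by Lemma~\ref{lemma_choice},
and define $u=u_0 \, S \, c_0 \, a$.

\textbf{Part~\ref{tests_complete}.}
If $t$ contains $\gamma \in E$, then $S c_0 a t$ contains $c_0 x \gamma$,
where the value of $x$ begins with the symbol $a$ that follows $c_0$.
It is left to apply Lemma~\ref{lemma_choice}(\ref{choice_complete})
with the identity homomorphism.

\textbf{Part~\ref{tests_sound}.}
Let $w=S c_0 a t$.
As $t$ has no substring $bbb$,
this substring occurs in $w$ only inside the markers shown.
Thus, $w$ has no substring $b^N$.
Furthermore, each $c_i$ with $i \geqslant 1$ occurs in $w$ exactly twice,
with the single symbol $a_i$ in between,
and so $w$ contains no pattern of the first two kinds.
The marker $c_0$ occurs only once.
Hence, if $w$ contained $c_0 x \gamma$,
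then the instance of $\gamma$ would lie within $t$, contrary to the assumption.
Therefore, $w$ avoids $F$,
and $utv=u_0 w v \notin L(\beta)$ by Lemma~\ref{lemma_choice}(\ref{choice_sound}).

\textbf{Part~\ref{tests_degenerate}.}
If $|h(a_i)| \geqslant 2$ for some $i$,
then the substring $h(c_i a_i c_i)$ of $h(S)$ is an instance of $h(c_i y y' c_i)$.
Otherwise, $h$ maps symbols to symbols,
and since it is not a permutation, $h(a_i)=h(a_j)$ for some $i \neq j$.
Then $h(c_i a_i c_i)=h(c_i a_j c_i)$.
In both cases, the string $w=h(S c_0 a) \, t$ contains $h(\gamma)$ for some $\gamma \in F$,
and Lemma~\ref{lemma_choice}(\ref{choice_complete}) asserts that
$h(u) \, t \, h(v) = h(u_0) \, w \, h(v)$ is in $L(\beta)$.
\end{proof}

\section{Encoding computations in terminal-free patterns}\label{section_encoding}

The set $E$ in Lemma~\ref{lemma_tests} will describe the errors in a computation.
A \emph{two-counter machine} has finitely many states, one of which is halting,
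and two counters holding non-negative integers.
Every non-halting state has a single instruction.
It either increments one of the counters and proceeds to a specified state,
or tests one of the counters for zero, decrements it if it is positive,
and proceeds to one of two specified states, according to the outcome of the test.

\begin{oldtheorem}[Minsky~{\cite[Ch.~14]{Minsky}}]\label{th_minsky}
There exists a two-counter machine,
for which the set of non-halting configurations that begin an infinite computation
is $\Pi^0_1$-complete.
\end{oldtheorem}

Fix this machine.
Following Minsky~\cite{Minsky} and Conway~\cite{Conway},
each configuration is represented by a single number.
Let the states be $1, \ldots, e$,
and let $\pi_1, \ldots, \pi_e$ be distinct primes greater than 3.
The \emph{code} of the configuration in the state $i$, with counter values $j_1$ and $j_2$,
is $\pi_i 2^{j_1} 3^{j_2}$.

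Let $Q=18\pi_1 \ldots \pi_e$,
and write each code as $Qj+r$, with $j \geqslant 0$ and $1 \leqslant r \leqslant Q$.
The residue $r$ determines the state, as well as which counters are zero.
Denote by $R$ the set of residues of the codes of non-halting configurations;
the codes of halting configurations have their residues outside $R$.
For $r \in R$, one step of the machine multiplies the code
by a positive rational number $\rho_r$,
which depends only on $r$, and whose denominator divides $Q/3$.
Let $P_r=\rho_r Q$ and $C_r=\rho_r r$.
Then
\begin{equation}\label{eq_step}
	\text{the code } Qj+r \text{ is followed by the code } P_r j + C_r.
\end{equation}
Here $P_r$ is a positive multiple of 3.
Hence, $C_r$ is an integer by \eqref{eq_step},
and $1 \leqslant C_r \leqslant P_r$.

A halting computation with codes $n_0, \ldots, n_\ell$
is written as the string $b a^{n_0} b a^{n_1} \ldots b a^{n_\ell} bb$.
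The next lemma shows that finitely many patterns suffice to recognize all incorrect records.

\begin{lemma}\label{lemma_errors}
There exists a finite set of patterns $E$,
such that the following holds for the code $n$ of every non-halting configuration.
\begin{enumerate}
\item\label{errors_infinite}
	If the computation from this configuration is infinite,
	then every string in $b a^n b \, \Sigma^+ bb$ contains a pattern from $E$.
\item\label{errors_halting}
	If this computation halts,
	then some string in $b a^n b \, \Sigma^+ bb$ avoids $E$ and has no substring $bbb$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $E$ includes the one-symbol patterns $a_3, \ldots, a_s$.
For each $r \in R$, with $P=P_r$ and $C=C_r$,
it also includes the following patterns in the variables $x$ and $y$,
along with all patterns obtained from them
by deleting all occurrences of $x$, of $y$, or of both.
\begin{align}
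	\label{err_remainder}
	& b \, a^r x^Q \, b \, a^i y^P \, b
	&& (1 \leqslant i \leqslant P, \; i \neq C)
	\\
	\label{err_small}
	& b \, a^{r+Q} x^Q y^Q \, b \, a^C x^P \, b
	\\
	\label{err_large}
	& b \, a^r x^Q \, b \, a^{C+P} x^P y^P \, b
	\\
	\label{err_end}
	& b \, a^r x^Q \, bb
\end{align}
In effect, $x$ and $y$ are allowed to be empty.

\begin{ourclaim}\label{claim_errors}
Let $x$ and $y$ range over $a^*$.
Then the instances of \eqref{err_remainder}--\eqref{err_large}
are exactly the strings $b a^{Qj+r} b a^{n'} b$,
with $j \geqslant 0$, $n' \geqslant 1$ and $n' \neq Pj+C$.
The instances of \eqref{err_end} are exactly the strings $b a^{Qj+r} bb$, with $j \geqslant 0$.
\end{ourclaim}
\begin{proof}
Every $n' \geqslant 1$ is uniquely representable as $Pj'+i$,
with $j' \geqslant 0$ and $1 \leqslant i \leqslant P$.
The patterns \eqref{err_remainder} describe the case $i \neq C$.
The pattern \eqref{err_small} describes the case $i=C$ and $j'<j$,
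with $j'=|x|$ and $j=|x|+|y|+1$.
The pattern \eqref{err_large} describes the case $i=C$ and $j'>j$,
with $j=|x|$ and $j'=|x|+|y|+1$.
The statement on \eqref{err_end} holds with $j=|x|$.
\end{proof}

\textbf{Part~\ref{errors_infinite}.}
Suppose that a string $t \in b a^n b \, \Sigma^+ bb$ avoids $E$.
Then it consists of the symbols $a$ and $b$ only.
Its shortest prefix ending with $bb$ is of the form
$b a^{n_0} b a^{n_1} \ldots b a^{n_\ell} bb$,
where $\ell \geqslant 0$, $n_0=n$, and all $n_i$ are positive.
If $n_i$, with $i<\ell$, is the code of the $i$-th configuration in the computation,
then its residue is in $R$, because the computation is infinite.
Then, by Claim~\ref{claim_errors} and by \eqref{eq_step},
$n_{i+1}$ is the code of the next configuration.
By induction, $n_\ell$ is the code of a non-halting configuration,
and so $t$ contains one of the patterns obtained from \eqref{err_end}, a contradiction.

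\textbf{Part~\ref{errors_halting}.}
Let $n=n_0, \ldots, n_\ell$ be the codes of the configurations in the halting computation,
and let $t=b a^{n_0} b a^{n_1} \ldots b a^{n_\ell} bb$.
Since $\ell \geqslant 1$, this string is in $b a^n b \, \Sigma^+ bb$,
and it has no substring $bbb$.
A deterministic computation that halts never repeats a configuration,
and hence every string $b a^i b$, with $i \geqslant 0$, occurs in $t$ at most once.

It follows that if $www$ is a substring of $t$, then $w \in a^*$.
Indeed, if $w$ had an occurrence of $b$,
then the string $b a^i b$ beginning at this occurrence in the first copy of $w$
would begin at the same place in the second copy as well.

Every variable in \eqref{err_remainder}--\eqref{err_end}
is raised to a power of at least 3.
Thus, in any instance of these patterns occurring in $t$,
the values of the variables are in $a^*$, and Claim~\ref{claim_errors} applies.
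An instance of \eqref{err_remainder}--\eqref{err_large}
would give two consecutive codes that violate \eqref{eq_step}.
An instance of \eqref{err_end} would mean that the residue of $n_\ell$ is in $R$.
Neither is the case, and the symbols $a_3, \ldots, a_s$ do not occur in $t$.
Therefore, $t$ avoids $E$.
\end{proof}

Let $\beta$, $u$ and $v$ be given for this set $E$ by Lemma~\ref{lemma_tests}.
They depend only on the alphabet.
For the code $n$ of a non-halting configuration, define the pattern
\begin{equation*}
	\alpha_n = u \, b a^n b \; x \; bb \, v,
\end{equation*}
in which $x$ is the only variable.
The terminal-free pattern $\widehat{\alpha_n}$
has the variables $z_1, \ldots, z_s$ and $x$.

\begin{lemma}[Main lemma]\label{lemma_main}
The following conditions are equivalent:
\begin{enumerate}
\item\label{main_infinite}
	the computation from the configuration with the code $n$ is infinite;
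\item\label{main_terminals}
	$L(\alpha_n) \subseteq L(\beta)$;
\item\label{main_free}
	$L(\widehat{\alpha_n}) \subseteq L(\beta)$.
\end{enumerate}
If they do not hold, then $L(\alpha_n) \setminus L(\beta)$
has a string in which every substring from $b^*$ is of length at most $|uv|+2$.
\end{lemma}
\begin{proof}
If the computation is infinite,
then $L(\alpha_n) \subseteq L(\beta)$
by Lemma~\ref{lemma_errors}(\ref{errors_infinite})
and Lemma~\ref{lemma_tests}(\ref{tests_complete}).
If it halts, let $t$ be the string given by Lemma~\ref{lemma_errors}(\ref{errors_halting}).
Then $utv \in L(\alpha_n)$,
and $utv \notin L(\beta)$ by Lemma~\ref{lemma_tests}(\ref{tests_sound}).
Since $t$ has an occurrence of $a$ and no substring $bbb$,
the string $utv$ satisfies the stated bound.
This proves the equivalence of the first two conditions, as well as the last assertion.

The third condition implies the second, because $L(\alpha_n) \subseteq L(\widehat{\alpha_n})$.
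Conversely, assume that $L(\alpha_n) \subseteq L(\beta)$.
By \eqref{eq_hat}, every instance of $\widehat{\alpha_n}$ is of the form
\begin{equation*}
	h(u) \; h(b a^n b) \, w \, h(bb) \; h(v),
\end{equation*}
for some homomorphism $h$ and $w \in \Sigma^+$.
If $h$ is not a permutation,
then this string is in $L(\beta)$ by Lemma~\ref{lemma_tests}(\ref{tests_degenerate}).
If $h$ is a permutation,
then it is the image under $h$ of the string $u \, b a^n b \, h^{-1}(w) \, bb \, v$.
The latter is an instance of $\alpha_n$, and hence of $\beta$,
and so its image is in $L(\beta)$ by Proposition~\ref{prop_closure}.
\end{proof}

The pattern $\widehat{\alpha_n}$ is computable from $n$.
Thus, Lemma~\ref{lemma_main} is a reduction from the set in Theorem~\ref{th_minsky},
and together with Proposition~\ref{prop_closure} it gives the result of this paper.

\begin{theorem}\label{th_main}
For every alphabet with $s \geqslant 2$ symbols,
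there exists a terminal-free pattern $\beta$,
such that the problem of testing whether $L(\alpha) \subseteq L(\beta)$,
for a given terminal-free pattern $\alpha$ with $s+1$ variables,
is $\Pi^0_1$-complete, and hence undecidable.
If $\alpha$ has at most $s$ variables,
then the inclusion of terminal-free patterns is decidable.
\end{theorem}

The roles of the two patterns cannot be exchanged.
If $L(\alpha) \subseteq L(\beta)$, then $|\beta| \leqslant |\alpha|$,
and so, for a fixed $\alpha$, only finitely many patterns $\beta$,
up to a renaming of variables, satisfy the inclusion.

For patterns with terminal symbols,
the undecidability proofs of Bremer and Freydenberger~\cite{BF}
use two or three variables in the contained pattern.
By the second condition in Lemma~\ref{lemma_main},
a single occurrence of a single variable is enough;
without variables, the problem is that of membership.

\begin{corollary}
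For every alphabet $\Sigma$ with at least two symbols,
there exist a terminal-free pattern $\beta$ and a string $v'$,
such that it is undecidable, for a given string $u'$,
whether $u' \Sigma^+ v' \subseteq L(\beta)$.
\end{corollary}

The last application concerns \emph{patterns with regular constraints}~\cite{NWregular}.
In these, each variable is assigned a regular language,
and a substitution must map the variable to a non-empty string from that language.
Nowotka and Wiedenh\"oft~\cite{NWlength} proved their equivalence undecidable
in the presence of additional length constraints,
and left open the case of regular constraints alone.

\begin{corollary}
For every alphabet with at least two symbols,
equivalence of non-erasing patterns with regular constraints is undecidable.
This remains so if the two patterns are the same
and their constraints differ in only one variable.
\end{corollary}
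\begin{proof}
Let $\ell=|uv|+2$, let $x_1$, $x_2$ and $x_3$ be variables not used in $\beta$,
and consider the pattern
\begin{equation*}
	\theta = x_1 \; x_2 \; x_1 \, a \, \beta \, a \, x_1 \; x_3.
\end{equation*}
The variable $x_1$ is constrained to $\{b^\ell, b^{\ell+1}\}$,
whereas $x_3$ and the variables of $\beta$ are unconstrained.
Define two regular languages, using the fact that $L(\alpha_n)$ is regular.
\begin{equation*}
	A=\{a, bb\}\Sigma^*,
	\qquad
	B_n = b a \, b^{\ell+1} a \, L(\alpha_n) \, a \, b^{\ell+1} a
\end{equation*}
Let $K$ be the language of $\theta$ with $x_2$ constrained to $A$,
and let $K_n$ be its language with $x_2$ constrained to $A \cup B_n$.
Then $K \subseteq K_n$.
By Lemma~\ref{lemma_main}, it is sufficient to prove
that $K=K_n$ if and only if $L(\alpha_n) \subseteq L(\beta)$.

Assume that the inclusion holds.
A string obtained with the value of $x_2$ in $B_n$ is of the form
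$b^j a \, b^{\ell+1} a \, w \, a \, b^{\ell+1} a \, w'$,
where $j \in \{\ell+1, \ell+2\}$ and $w \in L(\alpha_n) \subseteq L(\beta)$.
It is in $K$, with $\beta$ matched against $w$:
for $j=\ell+1$, the values of $x_1, x_2, x_3$ are $b^{\ell+1}$, $a$ and $aw'$,
and for $j=\ell+2$, they are $b^\ell$, $bbab$ and $baw'$.

Assume that the inclusion fails.
By Lemma~\ref{lemma_main}, there is a string $w \in L(\alpha_n) \setminus L(\beta)$
with no substring $b^{\ell+1}$.
The string
\begin{equation*}
	b^{\ell+1} a \, b^{\ell+1} a \, w \, a \, b^{\ell+1} a \; b^\ell a^{|\beta|+2} b^\ell a
\end{equation*}
is in $K_n$: the value of $x_1$ is $b^\ell$, the value of $x_2$ is in $B_n$,
and all other variables are mapped to $a$.
Suppose that it is in $K$.
The value of $x_1$ cannot be $b^\ell$,
because this prefix is followed by $ba$,
and so the value of $x_2$ would not be in $A$.
Hence, it is $b^{\ell+1}$.
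This substring has exactly three occurrences,
which must correspond to the three occurrences of $x_1$.
Then $w$ is an instance of $\beta$, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{th_main} determines how many variables the contained pattern needs
for the inclusion of terminal-free patterns to become undecidable.
No attempt has been made to economize on the variables of the containing pattern,
which has separate variables for every kind of error in a computation.
It would be interesting to know the least sufficient number,
and how it depends on the size of the alphabet.
Another question of Nowotka and Wiedenh\"oft~\cite{NWlength} is not answered here:
whether equivalence is decidable for non-erasing patterns with length constraints alone.
The proof of the last corollary does not apply to that case,
because it uses a constraint to place a prescribed string inside the value of a variable.

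\end{document}
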